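# The Hopf property for free ℓ-groups and ℓ-pregroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finitely generated free lattice-ordered group is Hopfian, answering a question of McCleary. The proof rests on a new criterion for validity: an equation holds in all ℓ-groups if it holds in the normal-valued ones and the right orders of the free group that satisfy it are closed under reversing a convex cyclic subgroup. We also show that the Hopf property fails in every proper variety of distributive ℓ-pregroups that is not a variety of ℓ-groups, and that it holds for the free distributive ℓ-pregroups on one and two generators.

## 1. Introduction

A *lattice-ordered group* (*ℓ-group*) is a group with a lattice order that is preserved by multiplication on both sides. Replacing the inverse by two operations with $x^\ell x\le 1\le xx^\ell$ and $xx^r\le 1\le x^rx$ gives the *ℓ-pregroups*. We write $\mathsf{LG}$ for the variety of ℓ-groups and $\mathsf{DLPG}$ for the variety of ℓ-pregroups with a distributive lattice reduct.

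Both varieties are studied through actions on chains. Holland [9] showed that every ℓ-group embeds into the ℓ-group $\mathrm{Aut}(\Omega)$ of automorphisms of a chain. Holland and McCleary [11] used finite pieces of such actions, called diagrams, to solve the word problem for free ℓ-groups. Galatos and Gallardo [4] extended this method to $\mathsf{DLPG}$: its equational theory is decidable, and it is generated by the finitely supported order-preserving maps on $\mathbb Z$. The periodic subvarieties are treated in [5], and Galatos and Santschi [6] recently proved that every proper subvariety is periodic.

These results tell us when two elements of a free algebra are equal, but they leave open a basic question about its generators. An algebra is *Hopfian* if each of its surjective endomorphisms is injective. For a free algebra of finite rank $n$, this means that every generating $n$-tuple is a free basis. McCleary asked whether free ℓ-groups of finite rank $n\ge2$ are Hopfian; this is Problem 1.29 of [1], quoted there from the Kourovka Notebook (Problem 12.52). Our main result, Theorem 4.4, is that **every finitely generated free ℓ-group is Hopfian**.

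Free groups of finite rank are Hopfian because they are residually finite, but there are no nontrivial finite ℓ-groups. The abelian case is known (see Mundici [12]). However, approximation by proper varieties cannot settle the general case, since every proper variety consists of normal-valued ℓ-groups [10]. Moreover, the free ℓ-group of rank two has a retract that is not Hopfian (Example 4.1).

In Section 2 we prepare some tools for deforming actions on the real line. We regard the diagrams of [11] as graphs in the sense of Stallings [13], so that each diagram determines a subgroup of the free group.

In Section 3 we prove the validity criterion. We deform an action that satisfies an equation into one that does not, and examine the first moment at which a failure is about to occur. Under the hypotheses of the criterion, a subgroup of rank two must then acquire a fixed point. A detour around that fixed point produces a smaller such subgroup, and this descent cannot continue forever. Perturbing actions of free groups and reversing orders on convex subgroups are familiar devices in the theory of orderable groups; see [3].

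In Section 4 we apply the criterion to the equation saying that a one-sided inverse of an endomorphism is two-sided. The normal-valued case uses periodic approximation, an idea borrowed from surjunctivity proofs for cellular automata; see [2].

In Section 5 we turn to the varieties between $\mathsf{LG}$ and $\mathsf{DLPG}$. In those strictly between the two, no free algebra of positive rank is Hopfian. For $\mathsf{DLPG}$ itself, the generation theorem of [4] and a Garden-of-Eden type count give the Hopf property in ranks one and two. We do not settle the higher ranks for $\mathsf{DLPG}$.

## 2. Diagrams and actions on $\mathbb R$

In this section we fix notation and prove three lemmas about actions on the real line.

### 2.1. Types and diagrams

In Sections 2–4, $X$ is a finite nonempty set, $G$ is the free group on $X$, and $\mathbf L$ is the free ℓ-group on $X$. We write $B_k$ for the set of elements of $G$ of length at most $k$. Every element of $\mathbf L$ is a finite join of finite meets of elements of $G$.

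Permutations are written on the right and homomorphisms on the left. An *action* on a chain $\Omega$ is a homomorphism $\alpha:\mathbf L\to\mathrm{Aut}(\Omega)$; it can be prescribed arbitrarily on $X$. The image of $p\in\Omega$ under $\alpha(f)$ is written $p\cdot_\alpha f$, or simply $pf$. The action *satisfies* $z\in\mathbf L$ if $\alpha(z)=1$. A *point* is a pair $(\alpha,p)$.

The *$k$-type* of $(\alpha,p)$ is the total preorder on $B_k$ in which $v$ is below $w$ iff $pv\le pw$. A preorder $\tau$ *refines* a preorder $\sigma$ if every strict inequality of $\sigma$ is a strict inequality of $\tau$.

The *$k$-diagram* $D_k(\alpha,p)$ is the graph with vertex set $pB_k$ and an edge labelled $x\in X$ from $pw$ to $pwx$ whenever $w,wx\in B_k$. An edge is determined by its label and its source, and also by its label and its target. Hence the labels of the closed paths at $p$ form a subgroup $H_k(\alpha,p)$ of $G$ isomorphic to the fundamental group of the diagram [13]. This subgroup fixes $p$. Its rank is the *$k$-rank* of the point, and equals $e-v+1$ if the diagram has $e$ edges and $v$ vertices. We use two facts.

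- **(D1)** $H_k(\alpha,p)$ is generated by the elements $vw^{-1}$ with $v,w\in B_k$ and $pv=pw$. So it depends only on the $k$-type, and it can only shrink when the type is refined.
- **(D2)** If $j\le k$, then $H_j(\alpha,p)$ is a free factor of $H_k(\alpha,p)$. So they are equal if they have the same rank.

For (D1), choose for each vertex $q$ a word $s_q\in B_k$ with $ps_q=q$, taking $s_p=1$. An edge from $q=pw$ to $q'=pwx$ contributes $s_qxs_{q'}^{-1}=(s_qw^{-1})(wxs_{q'}^{-1})$, and these elements generate $H_k$. Fact (D2) holds because $D_j$ is a connected subgraph of $D_k$.

A point is *$k$-free* if its $k$-rank is $0$, that is, if the $pw$ with $w\in B_k$ are distinct.

### 2.2. General position

For $K\ge1$, let $\mathcal P_K$ be the set of actions on $\mathbb R$ that commute with $s\mapsto s+1$ and satisfy $|sx-s|<1/(2K)$ for all $s\in\mathbb R$ and $x\in X$. We identify an action with its tuple of generators and use the supremum distance. Then $\mathcal P_K$ is convex, and distinct vertices of a $K$-diagram are distinct modulo $1$.

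The maps $(\alpha,p)\mapsto p\cdot_\alpha f$ are continuous. Hence, for each $k$, every point of $\mathcal P_K\times\mathbb R$ has a neighbourhood in which all $k$-types refine its own.

A family of points $(\alpha_u,p_u)$, $u\in[0,1]^d$, is *smooth* if $p_u$ and the $s\cdot_{\alpha_u}x$ are smooth functions of $(u,s)$, for $u$ in a neighbourhood of the cube, and the latter have positive derivative in $s$. Every action, and every continuous path, in $\mathcal P_K$ is a uniform limit of smooth ones: extend the path constantly and convolve with a narrow Gaussian.

**Lemma 2.1.** *Let $(\alpha_u,p_u)$, $u\in[0,1]^d$, be a smooth family in $\mathcal P_K\times\mathbb R$, where $d\ge0$. There are arbitrarily $C^1$-small tuples $g=(g_x)_{x\in X}$ of smooth $1$-periodic functions such that every $(\alpha_u+g,p_u)$ has $K$-rank at most $d$.*

*Proof.* Let $E$ be a finite-dimensional space of trigonometric polynomials that interpolates arbitrary values at any $|B_K|$ points distinct modulo $1$, and let $N=\dim E^X$. For small $g\in E^X$, all the $\alpha_u+g$ lie in $\mathcal P_K$.

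Consider one of the finitely many pointed labelled graphs that can occur as a $K$-diagram of rank $e-v+1>d$. Let $S$ be the set of tuples $(u,g,(s_q))$, with a real number $s_q$ for each vertex $q$, such that the base vertex has value $p_u$, the $s_q$ are distinct modulo $1$, and
$$s_q\cdot_{\alpha_u}x+g_x(s_q)=s_{q'}$$
for each edge labelled $x$ from $q$ to $q'$.

Edges with the same label have distinct sources, so these $e$ equations have independent differentials in $g$. Thus $S$ lies in a manifold of dimension $d+N+(v-1)-e<N$, and its projection to $E^X$ has measure zero. Any small $g$ outside these finitely many null sets works. ∎

### 2.3. Inserting a diagram

The next lemma lets two homeomorphisms acquire any nontrivial diagram without acquiring a common fixed point on the way.

**Lemma 2.2.** *Let $H$ be a free group with basis $c_1,c_2$, let $k\ge1$, and let $\tau$ be the $k$-type, relative to this basis, of a point not fixed by $H$. Let $a_1,a_2\in\mathrm{Aut}(\mathbb R)$ both move $p$, and let $I$ be an open interval containing $p$ and the points $pa_i^{\pm1}$. Then there is a path $a^t=(a_1^t,a_2^t)$, $t\in[0,1]$, in $\mathrm{Aut}(\mathbb R)^2$, continuous for the supremum distance and starting at $(a_1,a_2)$, such that:*

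1. *$a_i^t$ agrees with $a_i$ outside $I$;*
2. *every common fixed point of $a_1^t,a_2^t$ is a common fixed point of $a_1,a_2$;*
3. *under $a^1$, some point has $k$-type $\tau$ and has its $k$-diagram inside $I$.*

*Proof.* We describe a pair $(b_1,b_2)$ by its *field* $s\mapsto(sb_1-s,\ sb_2-s)\in\mathbb R^2=\mathbb C$. A field is *admissible* if it has no zero and comes from a pair in $\mathrm{Aut}(\mathbb R)^2$. Every $\frac12$-Lipschitz field without zeros is admissible. Let $v=(v_1,v_2)$ be the value at $p$ of the field of $(a_1,a_2)$.

We first build a model path starting at the constant field $v$. Embed the vertices of a diagram of type $\tau$ into $\mathbb R$, preserving order, and extend its two partial maps to piecewise linear automorphisms. Let $[l,m]$ be the convex hull of the vertices. The diagram is connected and has more than one vertex. So each $s\in[l,m]$ lies in the closed interval between the distinct ends of some edge, and is moved by the label of that edge. Hence the field has no zero on $[l,m]$.

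Extend this field from $[l,m]$ to a Lipschitz field $\zeta$ without zeros that equals $v$ outside some interval $[-N,N]$ and has winding number $0$ about the origin. By traversing the two added arcs slowly, we make $\zeta$ $\frac12$-Lipschitz on both components of $\mathbb R\setminus[l,m]$. Then $\zeta$ is admissible and realizes $\tau$.

Write $\zeta=ve^\theta$, where $\theta$ is Lipschitz and vanishes outside $[-N,N]$. Choose $\eta\in(0,1)$ such that all $\eta ve^{t\theta}$, $t\in[0,1]$, are $\frac12$-Lipschitz. Choose $\lambda:\mathbb R\to[\eta,1]$, equal to $\eta$ on $[-N,N]$ and to $1$ outside a compact set, such that $\lambda v$ is $\frac12$-Lipschitz. The model path consists of the segment from $v$ to $\lambda v$, the path $\lambda ve^{t\theta}$, and the segment from $\lambda\zeta$ to $\zeta$. All its fields are admissible and equal $v$ outside a fixed compact set.

We now transfer the model into $I$. Let $J$ be a compact interval with $p$ in its interior, so small that neither $a_i$ has a fixed point in $J$ and the convex hull $J_i$ of $Ja_i^{-1}\cup Ja_i$ lies in $I$. For small $\kappa>0$, define $a_i'$ to be translation by $\kappa v_i$ on $J$, to be $a_i$ outside $J_i$, and to interpolate linearly on the two remaining intervals. Then $a_i'\in\mathrm{Aut}(\mathbb R)$, and on $J_i$ the displacements of $a_i$ and $a_i'$ both have the sign of $v_i$. So fixed points do not change along the segment from $a_i$ to $a_i'$.

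Finally, conjugate the model path by $s\mapsto p+\kappa s$. For small $\kappa$, its fields equal $\kappa v$ outside $J$ and the final diagram lies in $J$. Continue from $(a_1',a_2')$ by following this path on $J$ and changing nothing elsewhere. ∎

### 2.4. Nearly isometric actions

By a theorem of Wolfenstein [14], the normal-valued ℓ-groups form the variety $\mathsf N$ defined by $fg\le g^2f^2$ for all $f,g\ge1$. We call $z\in\mathbf L$ a *law of* $\mathsf N$ if every homomorphism from $\mathbf L$ to a member of $\mathsf N$ sends $z$ to $1$.

**Lemma 2.3.** *If $z$ is a law of $\mathsf N$, there is $\varepsilon>0$ such that $z$ is satisfied by every action on $\mathbb R$ in which the generators and their inverses are $(1+\varepsilon)$-Lipschitz.*

*Proof.* The element $z$ lies in the ℓ-ideal generated by finitely many elements $fgf^{-2}g^{-2}\vee1$ with $f,g\ge1$. If $\varepsilon$ is small, all these $f$ and $g$ have difference quotients in $[\frac45,\frac65]$, since such bounds pass from words to their joins and meets. For $p\in\mathbb R$, put $a=pf-p\ge0$ and $b=pg-p\ge0$. Then
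$$pfg-p\le\tfrac65a+b\le\tfrac95a+\left(\tfrac45\right)^2\tfrac95b\le(pf^2-p)+(pg^2f^2-pf^2)=pg^2f^2-p.$$
So the action satisfies the generators of that ℓ-ideal, and hence $z$. ∎

## 3. From flips to validity

In this section we prove the validity criterion.

A *right order* on $G$ is a total order invariant under right multiplication. It gives an action on the chain $(G,\le)$, and we say that the order satisfies $z$ if this action does. Suppose that $C$ is a nontrivial cyclic subgroup that is convex in $(G,\le)$. Reversing the order inside each coset $Cg$, and keeping the order between distinct cosets, gives another right order, called a *flip* of the first.

Until Theorem 3.5, we fix $z\in\mathbf L$ such that:

- **(N)** $z$ is a law of $\mathsf N$;
- **(F)** every flip of a right order satisfying $z$ satisfies $z$.

Choose $R\ge1$ such that $z$ is a join of meets of words in $B_R$. Whether $z$ moves a point depends only on the $R$-type of the point. An $R$-type is *bad* if it is the type of a point, in an action on some chain, that is moved by $z$. A point is *critical* if some bad type refines its $R$-type. In particular, points moved by $z$ are critical.

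### 3.1. Critical points

**Lemma 3.1.** *There is $M\ge R$ with the following property. If the $M$-type of a critical point is refined by the $M$-type of an $M$-free point of an action satisfying $z$, then the critical point has $M$-rank at least $2$.*

*Proof.* Otherwise, for each $k\ge R$ there are a critical point $y_k$ of $k$-rank at most $1$ and a $k$-free point $y_k'$, of an action satisfying $z$, whose $k$-type refines that of $y_k$. Pass to a subsequence along which, for each $j$, the $j$-types of $y_k$ and of $y_k'$ are eventually constant. In the limit, the $y_k$ give a right-invariant total preorder $\preceq$ on $G$, and the $y_k'$ give a right order $\le$ that refines it.

The order $\le$ satisfies $z$. Indeed, whether $z$ fixes $g\in G$ depends only on the order of the finite set $gB_R$, and for large $k$ this is the order induced by $y_k'$.

The $\preceq$-class $C$ of $1$ is a subgroup, convex for $\le$, whose cosets $Cg$ are the $\preceq$-classes. It is the union over $j$ of the eventual values of $H_j(y_k)$. These have rank at most $1$, so by (D2) we have $C=\langle c\rangle$ for some $c\ge1$.

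Some bad type $\tau$ refines the restriction of $\preceq$ to $B_R$; let $(\gamma,p)$ be a point of this type. On words in different cosets of $C$, the type $\tau$ agrees with $\le$. If $v=c^mw$, the comparison of $pv$ with $pw$ is determined by $m$ and by the comparison of $pc$ with $p$. So $\tau$ is the restriction of $\le$ if $pc>p$, of its flip if $pc<p$, and of $\preceq$ if $pc=p$.

The first two satisfy $z$, using (F). The third comes from the action on the chain of cosets of $C$, which is a quotient of $(G,\le)$ and so also satisfies $z$. Thus $\tau$ is not bad, a contradiction. ∎

Fix such an $M$, and put $K=3M$ and $\mathcal P=\mathcal P_K$. Let $\mathcal O$ be the set of actions in $\mathcal P$ without critical points, and let $\overline{\mathcal O}$ be its closure in $\mathcal P$.

A point whose type refines that of a noncritical point is noncritical. So the critical points form a closed subset of $\mathcal P\times\mathbb R$, and $\mathcal O$ is open by compactness of $\mathbb R/\mathbb Z$. Every action in $\mathcal O$ satisfies $z$, and by continuity so does every action in $\overline{\mathcal O}$.

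**Lemma 3.2.**

1. *$\mathcal O$ is nonempty.*
2. *If $\beta\in\overline{\mathcal O}$ and $p\in\mathbb R$, there are $\alpha\in\mathcal O$ arbitrarily close to $\beta$ such that $(\alpha,p)$ is $K$-free.*
3. *Every critical point of an action in $\overline{\mathcal O}$ has $M$-rank at least $2$.*

*Proof.* (1) Apply Lemma 2.1 with $d=1$ to the trivial action and $p_u=u$. This gives a smooth action $\alpha$, as $C^1$-close to the trivial action as we wish, all of whose points have $K$-rank at most $1$. Given $p$, Lemma 2.1 with $d=0$ gives a further perturbation in which $p$ is $K$-free and has an $M$-type refining that of $(\alpha,p)$. This perturbation satisfies $z$, by (N) and Lemma 2.3. By Lemma 3.1, $(\alpha,p)$ is not critical. So $\alpha\in\mathcal O$.

(2) Since $\mathcal O$ is open, it contains smooth actions arbitrarily close to $\beta$. Apply Lemma 2.1 with $d=0$.

(3) This follows from (2) and Lemma 3.1. ∎

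### 3.2. Contacts

A *contact* is a critical point $(\beta,p)$ of $K$-rank at most $2$ with $\beta\in\overline{\mathcal O}$. By Lemma 3.2(3) and (D2), we then have $H_M(\beta,p)=H_K(\beta,p)$, and this subgroup has rank exactly $2$. We call it the *group* of the contact. By (D1), only finitely many subgroups of $G$ are groups of contacts.

**Lemma 3.3.** *Let $(\alpha_t)_{t\in[0,1]}$ be a continuous path in $\mathcal P$ such that $\alpha_0\in\mathcal O$ and $\alpha_1$ does not satisfy $z$. Then there is a critical point $(\alpha_t,s)$ such that $H_M(\alpha_t,s)$ contains the group of a contact.*

*Proof.* Smooth the path and apply Lemma 2.1 with $d=2$, taking as parameters $t$ and the base point in $[0,1]$. This gives paths arbitrarily close to the given one along which all points have $K$-rank at most $2$. Close enough paths still start in $\mathcal O$ and end at an action that does not satisfy $z$. On such a path, the first action outside $\mathcal O$ lies in $\overline{\mathcal O}$ and has a critical point, which is a contact.

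By compactness, a sequence of these contacts converges to some $(\alpha_t,s)$. This point is critical, and its $M$-type is refined by those of the contacts near it. Now use (D1). ∎

The following descent is the main step of the proof.

**Lemma 3.4.** *If $H$ is the group of a contact, then some contact has a group conjugate to a proper subgroup of $H$.*

*Proof.* Let $H$ be the group of the contact $(\beta,p)$. Choose a spanning tree of $D_M(\beta,p)$ consisting of shortest paths from $p$. It omits two edges $e_1,e_2$; say $e_i$ goes from $q_i$ to $q_i'$ and has label $x_i$. As $D_K(\beta,p)$ also has rank $2$, deleting these edges from it leaves a tree $T$. Let $u_q$ be the label of the path in $T$ from $p$ to $q$. Then
$$c_i=u_{q_i}x_iu_{q_i'}^{-1}\qquad(i=1,2)$$
is a basis of $H$. Each $w\in B_R$ can be written as $w=h_wu_q$, where $q=p\cdot_\beta w$ and $h_w\in H$.

Let $\sigma$ be the $R$-type of $(\beta,p)$, and let $(\gamma,y)$ be a point whose $R$-type is bad and refines $\sigma$. Since $\beta$ satisfies $z$, the type $\sigma$ is not bad. By (D1),

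$$\text{a point fixed by $H$ whose $R$-type refines $\sigma$ has $R$-type $\sigma$.}\tag{1}$$

So $H$ does not fix $y$. Choose $k\ge1$ bounding the lengths of the $h_w$ in the basis $c_1,c_2$, and let $\tau$ be the $k$-type of $y$ relative to this basis.

*Construction of a path.* Choose open intervals $J_q$ around the vertices $q$ of $T$ such that all their integer translates are pairwise disjoint. Choose an open interval $I\ni p$ and a neighbourhood $\mathcal U$ of $\beta$ in $\mathcal P$ such that, for $\delta\in\mathcal U$ and $s\in I$,

$$s\cdot_\delta u_q\in J_q\text{ for all }q,\quad\text{and the $R$-type of $(\delta,s)$ refines $\sigma$.}\tag{2}$$

By Lemma 3.2(2), take $\alpha\in\mathcal O\cap\mathcal U$ close to $\beta$ with $(\alpha,p)$ $K$-free. Then both maps $a_i=\alpha(c_i)$ move $p$. Since $\beta(c_i)$ fixes $p$, we can choose open intervals $I_\alpha\subseteq I$ that contain $p$ and the $pa_i^{\pm1}$, and that shrink to $p$ as $\alpha\to\beta$. Apply Lemma 2.2 to $\tau$, $(a_1,a_2)$ and $I_\alpha$, obtaining a path $a^t$.

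Define $\alpha_t$ from $\alpha$ as follows. For $i=1,2$, on the interval $I_\alpha\cdot_\alpha u_{q_i}\subseteq J_{q_i}$, replace $\alpha(x_i)$ by
$$\alpha(u_{q_i})^{-1}\,a_i^t\,\alpha(u_{q_i'}),$$
and repeat the change periodically. The displayed map agrees with $\alpha(x_i)$ outside that interval. The two changes do not interfere, since $x_1=x_2$ implies $q_1\ne q_2$. So $\alpha_t$ is a continuous path of actions with $\alpha_0=\alpha$.

As $\alpha\to\beta$, the modified intervals and their images shrink to points, so $\alpha_t\to\beta$ uniformly in $t$. We may therefore assume that the whole path lies in $\mathcal U$.

For an edge of $T$ with source $q$ and label $x$, the map $\alpha(x)$ has not been changed on $J_q$. By (2) and induction along $T$, we get $s\cdot_{\alpha_t}u_q=s\cdot_\alpha u_q$ for all $s\in I$ and all $q$. Hence, for $s,s'\in I$,

$$s\cdot_{\alpha_t}c_i=s'\iff s\cdot_{\alpha_t}u_{q_i}x_i=s'\cdot_{\alpha_t}u_{q_i'}\iff sa_i^t=s'.\tag{3}$$

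*Two properties of the path.* First, $H$ fixes no point of $I$ under any $\alpha_t$. Otherwise, by (3) and Lemma 2.2(2), it fixes a point of $I$ under $\alpha$. By (1) and (2), that point has $R$-type $\sigma$ and so is critical, contrary to $\alpha\in\mathcal O$.

Second, $\alpha_1$ does not satisfy $z$. By (3) and Lemma 2.2(3), there is $s\in I$ such that $(\alpha_1,s)$ and $(\gamma,y)$ order the elements $h_w$ in the same way. Two words $v,w\in B_R$ that are tied in $\sigma$ have the form $h_vu_q$ and $h_wu_q$ with the same $q$, so the two points compare them in the same way. On all other pairs, both points agree with $\sigma$. Thus the $R$-type of $(\alpha_1,s)$ is that of $(\gamma,y)$, which is bad.

*The new contact.* By Lemma 3.3, there is a critical point $(\alpha_t,s)$ such that $H_M(\alpha_t,s)$ contains the group $H'$ of a contact. Since $(\alpha,s)$ is not critical, $D_R(\alpha_t,s)$ meets a modified interval. After translating $s$ by an integer, we therefore have
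$$s\cdot_{\alpha_t}w\in I_\alpha\cdot_\alpha u_{q_i}$$
for some $i$ and some $w\in B_R$.

Put $q=q_i\cdot_\beta w^{-1}\in p\cdot_\beta B_{M+R}$. There are finitely many possibilities for $(i,w)$. So if $\alpha$ was chosen close enough to $\beta$, then $(\alpha_t,s)$ is so close to $(\beta,q)$ that its $M$-type refines that of $(\beta,q)$ and $s\cdot_{\alpha_t}u_q^{-1}\in I$. As $2M+R\le K$, we have $D_M(\beta,q)\subseteq D_K(\beta,p)$. Consequently
$$H'\subseteq H_M(\alpha_t,s)\subseteq H_M(\beta,q)\subseteq u_q^{-1}Hu_q.$$
If $H'=u_q^{-1}Hu_q$, then $H$ would fix the point $s\cdot_{\alpha_t}u_q^{-1}$ of $I$ under $\alpha_t$, which we have excluded. So $u_qH'u_q^{-1}$ is a proper subgroup of $H$. ∎

**Theorem 3.5.** *An element $z\in\mathbf L$ equals $1$ if and only if it has properties (N) and (F).*

*Proof.* Necessity is clear. Suppose that $z\ne1$ has both properties. By Holland's theorem [9], $z$ moves a point in some action. Copy the $R$-diagram of that point into the interior of a real interval of length less than $1/(2K)$. Extend its partial maps to automorphisms supported in that interval, and repeat them periodically. This gives an action in $\mathcal P$ that does not satisfy $z$.

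Join an element of $\mathcal O$ to this action by a segment. By Lemma 3.3, a contact exists. Since there are finitely many groups of contacts, repeated use of Lemma 3.4 gives a finitely generated $H\le G$ and $g\in G$ with $g^{-1}Hg\subsetneq H$.

By M. Hall's theorem [8], a finitely generated subgroup of a free group can be separated from any element outside it in a finite quotient. So in some finite quotient of $G$, the image of $g^{-1}Hg$ is properly contained in the image of $H$. This is impossible, as the two images are conjugate. ∎

## 4. From a surjection to an automorphism

In this section we apply Theorem 3.5 to surjective endomorphisms of $\mathbf L$. We begin with an example showing that projectivity alone would not suffice.

**Example 4.1.** Let $\mathbf P$ be the ℓ-group generated by $x,y$ subject to $x\ge1$ and $y\ge1$. It is a retract of the free ℓ-group on $x,y$, via $x\mapsto x\vee1$ and $y\mapsto y\vee1$. The endomorphism $x\mapsto x$, $y\mapsto xy$ of $\mathbf P$ is onto, and it sends $y^{-1}x\vee1$ to $y^{-1}\vee1=1$. But $y^{-1}x\vee1\ne1$ in $\mathbf P$, as is seen by sending $x$ to $1$ and $y$ to $0$ in $(\mathbb Z,+)$.

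Let $\varphi:\mathbf L\to\mathbf L$ be a surjective endomorphism. By freeness, there is an endomorphism $\psi$ with $\varphi\psi=\mathrm{id}$. Put
$$z=\bigvee_{x\in X}\bigl|\psi\varphi(x)\,x^{-1}\bigr|,\qquad\text{where }|f|=f\vee f^{-1}.$$
An action $\beta$ satisfies $z$ iff $\beta\psi\varphi=\beta$. In particular, every action of the form $\gamma\varphi$ satisfies $z$.

Both (N) and (F) will be verified by means of the following construction. Given an action $\alpha$ on $\Omega$ and a *weight* $\omega:\Omega\times X\to\mathbb Z$, define an action $\alpha_\omega$ on $\Omega\times\mathbb Z$, ordered lexicographically with the first coordinate dominant, by
$$(q,m)x=(qx,\ m+\omega(q,x)).$$
For $f\in\mathbf L$ we have $(q,m)f=(qf,\ m+\lambda_{q,f}(\omega))$, where $\lambda_{q,f}$ is an abelian ℓ-group term in finitely many values of $\omega$, and the term does not depend on $\omega$. This follows by induction on $f$. For example, $\lambda_{q,f\vee g}$ is $\lambda_{q,f}$ if $qf>qg$, and is $\lambda_{q,f}\vee\lambda_{q,g}$ if $qf=qg$.

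Suppose that $\beta$ satisfies $z$, and let $\alpha=\beta\psi$, so that $\alpha\varphi=\beta$. We obtain maps $\Phi$ and $\Psi$ on weights such that

$$\alpha_\nu\varphi=\beta_{\Phi(\nu)},\qquad\beta_\omega\psi=\alpha_{\Psi(\omega)},\qquad\Psi\Phi=\mathrm{id}.\tag{4}$$

Their coordinates are abelian ℓ-group terms, so they commute with multiplication by nonnegative integers.

**Lemma 4.2.** *The element $z$ is a law of $\mathsf N$.*

*Proof.* Let $\mathbf W_k$ be the $k$-fold wreath power of $\mathbb Z$, that is, the ℓ-group of all automorphisms of the lexicographic chain $\mathbb Z^k$ of the form
$$(p_1,\dots,p_k)\mapsto\bigl(p_1+a_1,\ p_2+a_2(p_1),\ \dots,\ p_k+a_k(p_1,\dots,p_{k-1})\bigr).$$
Glass, Holland and McCleary [7] proved that the $\mathbf W_k$ together generate $\mathsf N$.

Let $\mathbf W_{k,m}$ consist of the elements whose functions $a_j$ are $m$-periodic in each variable. It is the centralizer of the $k$ coordinate translations by $m$, hence an ℓ-subgroup. A failure of $z$ at a point involves only finitely many values of the $a_j$. So a failure in $\mathbf W_k$ yields one in $\mathbf W_{k,m}$ for large $m$.

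It therefore suffices to show that every action with values in $\mathbf W_{k,m}$ satisfies $z$. We use induction on $k$, the case $k=0$ being trivial. Such an action is $\beta_\omega$, where $\beta$ has values in $\mathbf W_{k-1,m}$ and $\omega$ is $m$-periodic. By induction $\beta$ satisfies $z$, so (4) applies. The $m$-periodic weights form a copy of $\mathbb Z^D$, where $D=|X|m^{k-1}$, and $\Phi$ and $\Psi$ preserve this set.

The terms defining $\Phi$ and $\Psi$ extend them to continuous maps on $\mathbb R^D$, where $\Psi\Phi=\mathrm{id}$ still holds by homogeneity and continuity. The image of $\Phi$ is open by invariance of domain. It is also closed, being the set of fixed points of $\Phi\Psi$. Hence $\Phi\Psi=\mathrm{id}$, and so $\beta_\omega\psi\varphi=\beta_\omega$. ∎

**Lemma 4.3.** *Every flip of a right order satisfying $z$ satisfies $z$.*

*Proof.* Let $\le$ satisfy $z$, and let $C=\langle c\rangle$ be convex, with $c>1$. Let $\beta$ be the action on the chain $\Omega$ of cosets $Cg$; it also satisfies $z$. For a weight $\mu$, let $h(\mu)$ be the signed sum of $\mu$ along the closed path labelled $c$ at $C$. Thus $c$ sends $(C,0)$ to $(C,h(\mu))$ under $\beta_\mu$.

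Choose coset representatives $u_q$, with $u_C=1$. The order isomorphism $c^mu_q\mapsto(q,m)$ identifies the action on $(G,\le)$ with some $\beta_\omega$, where $h(\omega)=1$. In the notation of (4), put $\nu=\Psi(\omega)$. Since $\beta_\omega$ satisfies $z$, we have $\Phi(\nu)=\omega$.

For actions on $\Omega\times\mathbb Z$, write $\sim$ for conjugacy by a map of the form $(q,m)\mapsto(q,m+e(q))$. This relation is preserved by composition with endomorphisms of $\mathbf L$. For any action $\gamma$ on $\Omega$, we have $\gamma_\mu\sim\gamma_{\mu'}$ iff $\mu-\mu'$ has signed sum zero along every closed path in the graph with edges $q\to q\cdot_\gamma x$. For $\gamma=\beta$, this says that $h(\mu)=h(\mu')$.

We claim that $j=h(\Phi(-\nu))$ is negative. If $j\ge0$, then
$$\beta_{\Phi(-\nu)}\sim\beta_{j\omega}=\beta_{\Phi(j\nu)}.$$
Composing with $\psi$ gives $\alpha_{-\nu}\sim\alpha_{j\nu}$. So $(j+1)\nu$, and hence $\nu$, has sum zero along every closed path for $\alpha$. Thus $\alpha_\nu\sim\alpha_0$. Composing with $\varphi$ gives $\beta_\omega\sim\beta_0$, which contradicts $h(\omega)=1$.

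The action $\beta_{\Phi(-\nu)}=\alpha_{-\nu}\varphi$ satisfies $z$. In it, $c^mu_q$ sends $(C,0)$ to $(q,\ jm+b_q)$, where $b_q$ does not depend on $m$. As $j<0$, the orbit of $(C,0)$ is a copy of $G$ with the flipped order. So the flip satisfies $z$. ∎

**Theorem 4.4.** *Every finitely generated free ℓ-group is Hopfian.*

*Proof.* Lemmas 4.2 and 4.3 and Theorem 3.5 give $z=1$. Hence $\psi\varphi=\mathrm{id}$, and $\varphi$ is injective. ∎

**Corollary 4.5.** *In the free ℓ-group of finite rank $n$, every generating $n$-tuple is a free basis.*

## 5. From ℓ-groups to ℓ-pregroups

In this section we study the Hopf property in the larger varieties. Following [4], functions are now written on the left. The ℓ-pregroup $\mathbf F(\Omega)$ consists of the maps on a chain $\Omega$ that have residuals and dual residuals of all orders, where
$$f^\ell(m)=\min\{m':m\le f(m')\},\qquad f^r(m)=\max\{m':f(m')\le m\}.$$

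### 5.1. Periodic varieties

Write $x^{[i]}$ for $x^{\ell^{2i}}$. An ℓ-pregroup is *$k$-periodic* if it satisfies $x^{[k]}=x$. By the representation theorem of [5], every $k$-periodic ℓ-pregroup embeds into $\mathbf F(J\times\mathbb Z)$, for some chain $J$ and the lexicographic order, as an algebra of maps
$$f(j,m)=(\tilde f(j),f_j(m)).$$
Here $\tilde f\in\mathrm{Aut}(J)$, and each $f_j$ is order-preserving with $f_j(m+k)=f_j(m)+k$. Moreover, $f^{[i]}(j,m)=(\tilde f(j),f_j(m-i)+i)$.

**Theorem 5.1.** *Let $\mathsf V$ be a variety of $k$-periodic ℓ-pregroups that is not contained in $\mathsf{LG}$. Then no free algebra of $\mathsf V$ of positive rank is Hopfian.*

*Proof.* Consider the terms
$$b(x)=\bigwedge_{i=0}^{k-1}x^{[i]},\qquad t(x)=b(x^\ell x)^\ell,\qquad g(x)=(b(x)^k\vee1)\wedge t(x),$$
and put $P(x)=x\,g(x)$ and $Q(x)=x\,g(x)^\ell$.

Let $f$ be a map as above. Let $d_j+1$ be the largest size of a fibre of $f_j$, so that $0\le d_j<k$. Define the *level* $\lambda_j$ to be $\min_m(f_j(m)-m)$ if $\tilde f(j)=j$, to be $+\infty$ if $\tilde f(j)>j$, and to be $-\infty$ if $\tilde f(j)<j$.

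The map $b(f)$ is obtained from $f$ by replacing each $f_j$ with the translation by $\min_m(f_j(m)-m)$. The map $f^\ell f$ sends each point to the least point of its fibre. So $t(f)$ translates the block $\{j\}\times\mathbb Z$ by $d_j$. It follows that $g(f)$ translates this block by $d_j$ if $\lambda_j\ge1$, and fixes it pointwise otherwise.

Precomposing $f_j$ with a translation by $e$ preserves $d_j$ and adds $e$ to $\lambda_j$. Hence $g(P(f))=g(f)$, and so $Q(P(x))=x$ holds in $\mathsf V$.

Now take a member of $\mathsf V$ that is not an ℓ-group, represented as above. It has an element $a$ with $a^\ell a\ne1$, since a monoid in which all elements have left inverses is a group. On some block $j$, the map $a^\ell a$ has $d_j\ge1$ and level $-d_j$. Then $f=a^\ell a\cdot t(a^\ell a)^2$ has level $d_j$ on this block, while $Q(f)$ and $P(Q(f))$ have level $0$. So $P(Q(x))=x$ fails in $\mathsf V$.

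In a free algebra of $\mathsf V$, send one free generator $x$ to $P(x)$ and fix the others. This endomorphism is onto, as it sends $Q(x)$ to $x$. It identifies the distinct elements $x$ and $P(Q(x))$. ∎

### 5.2. The whole variety

We now use the theorem of [4, Section 4] that $\mathsf{DLPG}$ is generated by the subalgebra $\mathbf F_{\mathrm{fs}}(\mathbb Z)$ of finitely supported maps in $\mathbf F(\mathbb Z)$.

**Theorem 5.2.** *The free distributive ℓ-pregroups of ranks one and two are Hopfian.*

*Proof.* Let $n\in\{1,2\}$, and suppose that the free algebra of rank $n$ has endomorphisms with $\varphi\psi=\mathrm{id}\ne\psi\varphi$. They induce term maps $\Phi,\Psi$ on $F(\mathbb Z)^n$ with $\Psi\Phi=\mathrm{id}$. Let $C$ bound the depths of the terms defining $\Phi$ and $\Phi\Psi$.

Write $S[a,b]$ for the set of order-preserving maps on $\mathbb Z$ that send $[a,b]$ into itself and fix all other points. By the generation theorem, and after a translation, there is $f\in S[1,k]^n$ with $\Phi\Psi(f)\ne f$.

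Each $S[a,b]$ is closed under composition, meet and join. The formulas for $^\ell$ and $^r$ give two further facts about $h\in S[a,b]$:

- $h^\ell,h^r\in S[a-1,b+1]$.
- If $j\ge2$ and $h'\in F(\mathbb Z)$ agrees with $h$ on $[a-j,b+j]$, then their residuals agree on $[a-j+1,b+j-1]$, and so do their dual residuals.

By induction on terms, $\Phi$ and $\Phi\Psi$ map $S[a,b]^n$ into $S[a-C,b+C]^n$. Also, if a tuple $f'$ agrees with $f$ on $[1-2C,k+2C]$, then $\Phi\Psi(f')$ agrees with $\Phi\Psi(f)$ on $[1-C,k+C]$. In that case $\Phi\Psi(f')\ne f'$, so $f'$ is not in the image of $\Phi$.

Call the restriction of $f$ to $[1-2C,k+2C]$ the *forbidden block*. Term maps commute with conjugation by translations, so no tuple in the image of $\Phi$ contains a translate of this block.

Encode $h\in S[1,N]$ by the word with $N$ letters $\mathtt a$ and $N$ letters $\mathtt b$ in which the $i$th $\mathtt b$ is preceded by exactly $h(i)$ letters $\mathtt a$. This is a bijection onto the balanced words of length $2N$ that begin with $\mathtt a$, so $|S[1,N]|=\binom{2N-1}{N}$. Encode the forbidden block in the same way, after moving its domain to start at $1$. A tuple contains a translate of the block whenever its $n$ words have balanced prefixes of a common length that are followed by the $n$ words of the block.

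Choose a tuple uniformly from $S[1,N]^n$. As $N\to\infty$, any fixed number of its initial letters, after the first letter of each word, converge in distribution to independent fair choices. For independent fair choices, the $n$ imbalances form a simple random walk on $\mathbb Z$, or on a rotated square lattice. By Pólya's recurrence theorem, this walk almost surely visits $0$ infinitely often. Each visit is followed by the forbidden block with a fixed positive probability, so by the strong Markov property the block almost surely occurs. Hence the proportion of $S[1,N]^n$ that lies in the image of $\Phi$ tends to $0$.

On the other hand, $\Phi$ injects $S[1+C,N-C]^n$ into $S[1,N]^n$, and the ratio of the sizes of these sets tends to $4^{-2Cn}>0$. This is a contradiction. ∎

By [6], every proper subvariety of $\mathsf{DLPG}$ is $k$-periodic for some $k$. Theorems 4.4, 5.1 and 5.2 therefore give the following.

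**Corollary 5.3.** *Let $\mathsf V$ be a variety with $\mathsf{LG}\subseteq\mathsf V\subseteq\mathsf{DLPG}$, and let $n$ be a positive integer.*

1. *If $\mathsf V\ne\mathsf{DLPG}$, the free algebra of $\mathsf V$ of rank $n$ is Hopfian iff $\mathsf V=\mathsf{LG}$.*
2. *If $n\le2$, it is Hopfian iff $\mathsf V=\mathsf{LG}$ or $\mathsf V=\mathsf{DLPG}$.*

The only case left open in this interval is $\mathsf{DLPG}$ in rank at least three, where the random walk used above is transient.
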